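\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{pr}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The El-Yaniv--Karp Replacement Problem:\\ Thresholds, Waiting, and the Optimal Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player pays a flow rate over a finite horizon and may switch, for a fixed fee, to the rate currently on offer. Offers are arbitrary in $[m,M]$. El-Yaniv and Karp (1997) asked for the best competitive ratio of an online policy. They gave a lower bound, attained it in special cases, and gave an approximately optimal policy. We determine the optimal deterministic ratio for all $m$ and $M$. It is the root of a scalar equation built from a one-dimensional recursion, and a band policy attains it. We give a necessary and sufficient condition for the El-Yaniv--Karp bound to be tight; for every $m>0$ it fails once $M$ is large. For a small fee we find the exact leading term of both the deterministic and the randomized ratio. Randomization divides the excess over one by $\sqrt2$, whatever the value of $M/m$.
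\end{abstract}

\section{Introduction}

\begin{quote}
With respect to the competitive ratio performance measure, this paper seeks to determine the best possible competitive ratio achievable by an online replacement policy \citep{EK}.
\end{quote}

We complete, for deterministic policies, the program stated in this quotation. In the replacement problem a player pays the rate she last accepted and watches a stream of offers. Taking an offer costs a fixed fee, and a refused offer may never return. Her total cost is compared with that of a player who knows all offers in advance. Equipment replacement, the choice of a supplier, menu costs and mortgage refinancing are the standard interpretations.

The adversary has two ways to hurt her. It can present a rapid descent of offers, so that she either pays many fees or misses the last offer. It can also \emph{wait}: after a refusal it lets her overpay for a while, and starts a new descent when a fee has less time to pay for itself. The lower bound of \citet{EK} comes from a single descent. The exact answer has to account for any number of descents and waits.

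The optimal policy nevertheless has a simple form. Normalize the horizon and the fee to one. If the player holds rate $c$ and time $h$ remains, call $h(c-m)$ her \emph{exposure}. We construct an increasing scale $Z$ for exposures. The player does nothing while offers stay within one unit of her own position on this scale. She accepts a record-low offer that lies at least one unit below it.

Our results are as follows. First, the optimal ratio $\rho(m,M)$ is the unique $r\ge1$ with
\[
Z_r(M-m)=r+(r-1)m,
\]
where $Z_r$ is defined by recursion \eqref{eq:rec}. This holds whenever $M-m>1$; otherwise the ratio is one (Theorem~\ref{thm:main}).

Second, we decide exactly when the El-Yaniv--Karp bound equals $\rho(m,M)$ (Theorem~\ref{thm:tight}). For example, at $(m,M)=(3,60)$ the bound is $2$, but no deterministic policy is $2$-competitive.

Third, we solve the problem to leading order when the fee is small, that is, when $m\to\infty$ with $M/m$ fixed (Theorem~\ref{thm:small}). For $M=2m$ the optimal ratio is about $1+1.44/\sqrt m$, while the earlier bound is about $1+1.12/\sqrt m$.

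Finally, in the same regime we determine the optimal randomized ratio. For $M=2m$ it is about $1+1.02/\sqrt m$.

\subsection{Literature Review}

The closest work is \citet{EK}, surveyed in \citet{E98}. The model, the use of refusal thresholds and the descent argument are theirs. We restate their bound in Section~\ref{sec:bound} and prove everything we use about it. \citet{XXY} give further policies for restricted ranges of $M$ and study a weighted variant. We know of no earlier determination of the optimal ratio for general $m$ and $M$.

In the capital investment problem of \citet{Azar} and \citet{Dam}, machines stay available and demand is unknown. Here offers expire and the horizon is known. Inaction bands under fixed adjustment costs are classical in models with a known law of motion; see \citet{SW}.

We borrow four standard devices. Replacing a ratio by a difference with a multiplier goes back to \citet{Dink}. Choosing thresholds against the worst continuation is the threat-based method of \citet{EFKT}. Our upper bound is a potential argument in the manner of \citet{ST}. Our randomized policy uses a uniformly shifted grid, as in \citet{KRT}.

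Section~\ref{sec:model} sets up the model and Section~\ref{sec:sol} solves it. Section~\ref{sec:bound} makes the comparison with the earlier bound, Section~\ref{sec:small} treats small fees, and Section~\ref{sec:end} concludes. Proofs are in the Appendix.

\section{Model}\label{sec:model}

Fix $0\le m<M$. The horizon and the changeover fee both equal one. A problem with horizon $T$ and fee $C$ takes this form after all rates are multiplied by $T/C$.

An \emph{input} is a right-continuous function $f:[0,1)\to[m,M]$. A \emph{schedule} $S$ is a finite, possibly empty, set of changeover times $0<t_1<\dots<t_k<1$. With $t_0=0$ and $t_{k+1}=1$, its cost is
\begin{equation}\label{eq:cost}
\mathrm{cost}(f,S)=k+\sum_{i=0}^k(t_{i+1}-t_i)f(t_i).
\end{equation}
We say that $S$ \emph{holds} the rate $f(t_i)$ on $[t_i,t_{i+1})$.

\begin{dfn}
A deterministic policy $P$ assigns a schedule to each input, so that the changeovers in $[0,t]$ depend only on $f|_{[0,t]}$. It is $r$-competitive if $\mathrm{cost}(f,P)\le r\,\mathrm{cost}(f,S)$ for all $f$ and $S$. A randomized policy is a random deterministic policy. For such a policy the input is fixed in advance and the left side is replaced by its expectation.
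\end{dfn}

\begin{pr}[Ratio version]\label{pr:ratio}
Find the infimum $\rho(m,M)$ of those $r$ for which an $r$-competitive deterministic policy exists, and find a policy attaining it.
\end{pr}

We write $\rho_R(m,M)$ for the corresponding infimum over randomized policies.

\section{Solution Analysis}\label{sec:sol}

\subsection{The Problem Reformulation}

Every schedule pays at least the rate $m$, so we subtract it. From now on inputs take values in $[0,\Delta]$, where $\Delta=M-m$, and $K(f,S)$ denotes \eqref{eq:cost} computed with these reduced rates. The original cost is $m+K$. Hence $P$ is $r$-competitive if and only if
\begin{equation}\label{eq:reduce}
K(f,P)-rK(f,S)\le(r-1)m\qquad\text{for all } f,S.
\end{equation}

\begin{pr}[Multiplier version]\label{pr:mult}
For $r\ge1$, find
\[
J(r,\Delta)=\inf_P\,\sup_{f,S}\,\{K(f,P)-rK(f,S)\},
\]
where $P$ ranges over deterministic policies.
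\end{pr}

This version has two advantages. The parameter $m$ has disappeared, and the objective is additive over time. As we will see, the remaining time $h$ and the reduced rate $c$ then matter only through the exposure $s=hc$.

\subsection{Solution: The Value Function}

Fix $r\ge1$. We define $Z=Z_r$ and a threshold $\xi=\xi_r$ on $[0,\infty)$. For $0\le s\le1$ let $Z(s)=s$ and $\xi(s)=0$. For $s>1$ and $y\ge0$ put
\begin{equation}\label{eq:H}
H(s,y)=\max\Big\{\,s-ry,\ \max_{0\le\sigma\le s-1}\Big[Z(\sigma)+\Big(1-\frac\sigma s\Big)(s-ry)\Big]-r\Big\},
\end{equation}
and determine $\xi(s)\in[0,s-1]$ and $Z(s)$ from
\begin{equation}\label{eq:rec}
Z(s)=1+Z(\xi(s))=H(s,\xi(s)).
\end{equation}
The value at $s$ uses only values on $[0,s-1]$. Thus $Z(\Delta)$ is reached in finitely many stages.

To interpret \eqref{eq:rec}, suppose an offer would reduce the exposure from $s$ to $y$. Acceptance costs one fee and leaves the problem at $y$. After a refusal, the offline player takes the offer. The adversary then either waits until the end, or waits until the exposure has shrunk to $\sigma$ and starts again. These are the two terms of $H$. At the threshold, acceptance and refusal are equally bad.

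\begin{pro}\label{pro:Z}
\begin{itemize}
\item[(a)] Recursion \eqref{eq:rec} has a unique solution. The function $Z_r(s)$ is jointly continuous in $(r,s)$, strictly increasing in $s$, and at most $s$.
\item[(b)] For $s>1$ and $0\le y\le s-1$, the value $Z(s)$ lies between $1+Z(y)$ and $H(s,y)$.
\item[(c)] For $s\ge0$, $y\ge\xi(s)$ and $0\le\theta\le1$,
\begin{align}
s-ry&\le Z(s),\label{eq:last}\\
Z(\theta s)+(1-\theta)(s-ry)&\le Z(s)+r.\label{eq:wait}
\end{align}
\end{itemize}
\end{pro}
\begin{proof}See Appendix~\ref{app:Z}.\end{proof}

\begin{thm}\label{thm:main}
For every $r\ge1$ we have $J(r,\Delta)=\max\{0,Z_r(\Delta)-r\}$. An $r$-competitive deterministic policy exists if and only if
\begin{equation}\label{eq:main}
Z_r(M-m)\le r+(r-1)m.
\end{equation}
If $M-m\le1$, then $\rho(m,M)=1$. Otherwise $\rho(m,M)$ is the unique $r\geq 1$ giving equality in \eqref{eq:main}. In both cases the policy $P_\rho$ defined below is $\rho$-competitive.
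\end{thm}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

\subsection{Optimal Strategies}

Call $t$ a \emph{record time} if $f(t)\le f(u)$ for all $u\le t$.

\begin{dfn}[Band policy]\label{def:band}
While holding the reduced rate $c$, the policy $P_r$ changes over at the first record time $t$ at which
\begin{equation}\label{eq:band}
Z_r\big((1-t)f(t)\big)\le Z_r\big((1-t)c\big)-1.
\end{equation}
\end{dfn}

The policy remembers only its own rate and the lowest offer so far. It never computes the offline optimum. The next two propositions give the strategies of the two sides, and their bounds match.

\begin{pro}\label{pro:upper}
The policy $P_r$ is well defined and satisfies $K(f,P_r)\le f(0)$. For every input $f$ and every nonempty schedule $S$,
\[
K(f,P_r)-rK(f,S)\le Z_r(\Delta)-r.
\]
\end{pro}
\begin{proof}See Appendix~\ref{app:upper}.\end{proof}

\begin{pro}\label{pro:lower}
For every deterministic policy $P$ and every $\nu>0$ there are a step function $f$ and a nonempty schedule $S$ with
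\[
K(f,P)-rK(f,S)\ge Z_r(\Delta)-r-\nu.
\]
\end{pro}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

Since the adversary uses only step functions, Theorem~\ref{thm:main} also holds for any class of right-continuous inputs that contains them.

\section{The El-Yaniv--Karp Bound}\label{sec:bound}

\subsection{A single descent gives the earlier bound}

Consider the sequence
\[
M_0=M,\qquad M_{k+1}=\frac{M_k+k}{r}-1.
\]
The lower bound of \citet{EK} is the infimum $r_0(m,M)$ of those $r\ge1$ for which some $M_k$ is at most $m$. To put it in closed form, let
\[
z=r+(r-1)m,\qquad \varphi_r(w)=\sum_{i\ge0}r^i(w-i)^+.
\]
Induction gives $r^k(M_k-m)=\Delta-\sum_{i<k}r^i(z-i)$. So some $M_k$ is at most $m$ exactly when $\Delta\le\varphi_r(z)$. For $\Delta>1$, therefore, $r_0$ is the unique root of
\begin{equation}\label{eq:r0}
\varphi_r\big(r+(r-1)m\big)=M-m.
\end{equation}
The inverse of $\varphi_r$ solves \eqref{eq:rec} with the second term of $H$ deleted.

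\subsection{Waiting helps the adversary exactly when an explicit inequality fails}

\begin{thm}\label{thm:tight}
Let $M-m>1$, $r=r_0(m,M)$ and $z=r+(r-1)m$. Then $\rho(m,M)\ge r$. Equality holds if and only if
\begin{equation}\label{eq:tight}
(j-r)(M-m)\le z\,\varphi_r(j)\qquad\text{for every integer $j$ with } r<j<z.
\end{equation}
\end{thm}

\begin{cor}\label{cor:tight}
The bound is tight when $m=0$. For each $m>0$, it is not tight when $M$ is sufficiently large.
\end{cor}
\begin{proof}Both statements are proved in Appendix~\ref{app:tight}.\end{proof}

For a concrete case take $m=3$ and $M=60$. Since $\varphi_2(5)=57$, we have $r_0=2$ and $z=5$. Since $\varphi_2(3)=11$ and $57>5\cdot11$, condition \eqref{eq:tight} fails at $j=3$. Hence $\rho(3,60)>2$.

The reason is as follows. To survive a single descent with ratio $2$, a policy must use the thresholds $29,14,7,4,3$. It therefore refuses an early offer just above $29$. The adversary then waits until $11/57$ of the horizon remains, and a second descent defeats the policy.

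\section{Small Fees and Randomization}\label{sec:small}

A small fee, or a long horizon, corresponds to large $m$ with $M/m$ fixed. In this limit the recursion becomes a differential equation with an explicit solution.

\begin{thm}\label{thm:small}
Fix $\kappa>1$. Let $u$ and $\Gamma_0$ be the unique positive solutions of
\[
u^2=(\kappa-1)\big(u+(1+u)\ln(1+u)\big),\qquad e^{\Gamma_0^2}=1+\kappa\Gamma_0^2,
\]
and let $\Gamma=\big(\frac u{1+u}+\ln(1+u)\big)^{1/2}$. As $m\to\infty$ with $M=\kappa m$,
\[
\sqrt m\,(\rho-1)\to\Gamma,\qquad
\sqrt m\,(\rho_R-1)\to\frac\Gamma{\sqrt2},\qquad
\sqrt m\,(r_0-1)\to\Gamma_0.
\]
\end{thm}
\begin{proof}See Appendix~\ref{app:small}.\end{proof}

At $\kappa=2$ the three limits are approximately $1.44$, $1.02$ and $1.12$. As $\kappa\downarrow1$ we have $\Gamma^2\sim4(\kappa-1)$ and $\Gamma_0^2\sim2(\kappa-1)$. In that limit the true excess over one is $\sqrt2$ times the excess in the earlier bound.

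The gain from randomization has a simple source. Against a deterministic policy the adversary stops just short of the threshold, and the player overpays by the full width of her band. Against a uniformly shifted threshold she overpays by half the width on average.

\section{Concluding Remarks}\label{sec:end}

We have determined the optimal deterministic ratio of the replacement problem for all parameters, together with a policy that attains it. The answer is a finite recursion, and it reduces to the elementary equation \eqref{eq:r0} exactly under condition \eqref{eq:tight}.

For randomized policies we have found only the leading term for small fees. The exact value of $\rho_R(m,M)$ at fixed parameters is not determined here. We also do not treat fees that vary with time, for which the exposure need not be a sufficient state variable.

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

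\section{Proof of Proposition \ref{pro:Z}}\label{app:Z}

At $s=1$, formulas \eqref{eq:H} and \eqref{eq:rec} give $\xi(1)=0$ and $Z(1)=1$, in agreement with the definition. Assume that $Z$ has the properties in (a) on $[0,n]$ and that $r\xi(s)\le s$ there. Let $s\in[n,n+1]$.

\medskip\noindent{\bf (Step 1)} Existence and continuity.

On $[0,s-1]$ the function $1+Z(y)$ is continuous and strictly increasing, and $H(s,y)$ is continuous and strictly decreasing. At $y=0$ we have $H\ge s\ge1+Z(0)$. At $y=s-1$ we have $s-ry\le1$, so
\[
H\le\max\{1,\,Z(s-1)+1-r\}\le1+Z(s-1).
\]
There is thus exactly one crossing $\xi(s)$, which also proves (b). Both functions are jointly continuous in $(r,s,y)$, so their unique crossing is continuous in $(r,s)$. Finally, $Z(s)\le1+\xi(s)\le s$.

\medskip\noindent{\bf (Step 2)} Monotonicity.

Suppose $r\xi(s)>s$. Then $H(s,\xi(s))\le\max\{0,Z(s-1)-r\}$. By induction,
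\[
Z(s-1)\le1+Z\big((s-1)/r\big)\le1+Z(\xi(s)).
\]
This contradicts \eqref{eq:rec}, so $r\xi(s)\le s$.

Let $s<s'\le n+1$ and $y=\xi(s)$. Since $s-ry\ge0$, every term of \eqref{eq:H} strictly increases when $s$ is replaced by $s'$, and the range of $\sigma$ grows. Hence $H(s',y)>1+Z(y)$. It follows that $\xi(s')>y$ and $Z(s')>Z(s)$. This completes the induction.

\medskip\noindent{\bf (Step 3)} Part (c).

For $s\le1$ both left sides are at most $s=Z(s)$. For $s>1$ we have $H(s,y)\le Z(s)$. This gives \eqref{eq:last}, and it gives \eqref{eq:wait} when $\theta s\le s-1$. If $\theta s>s-1$, then $(1-\theta)(s-ry)<1\le r$, and \eqref{eq:wait} follows from monotonicity. \qed

\section{Proof of Proposition \ref{pro:upper}}\label{app:upper}

\noindent{\bf (Step 1)} The policy is well defined.

Write $h=1-t$. Condition \eqref{eq:band} says that $hc\ge1$ and $hf(t)\le\xi(hc)$. It therefore implies
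\begin{equation}\label{eq:saves}
h\,(c-f(t))\ge1.
\end{equation}
By right-continuity, the set of record times satisfying \eqref{eq:band} is closed under decreasing limits. It does not contain the time at which $c$ was adopted. So the next changeover time, if there is one, exists and is strictly later. By \eqref{eq:saves} there are at most $\Delta$ changeovers.

Let $c(t)$ be the rate held after any changeover at $t$. Let $A(t)$ be the cost accrued on $[0,t]$, including a fee paid at $t$. By \eqref{eq:saves}, the quantity $A(t)+(1-t)c(t)$ is nonincreasing. Hence
\begin{equation}\label{eq:project}
K(f,P_r)\le A(t)+(1-t)c(t)\le f(0).
\end{equation}

\medskip\noindent{\bf (Step 2)} We may assume that $S$ consists of record times.

Replace each $\tau\in S$ by the first time $\tau'$ with $f(\tau')\le f(\tau)$. This time exists by right-continuity, it is a record time, and $\tau'\le\tau$. Remove repetitions and the time $0$, and call the result $S'$.

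At every time, $S'$ holds the lowest rate it has adopted so far. That rate is at most the rate held by $S$. So $K(f,S')\le K(f,S)$. If $S'$ is empty, then $K(f,S)\ge1+f(0)$, and the claim follows from \eqref{eq:project}.

We may thus take $S=\{\tau_1<\dots<\tau_n\}$, with $n\ge1$ and every $\tau_j$ a record time. Put $x_j=f(\tau_j)$ and $\tau_{n+1}=1$.

\medskip\noindent{\bf (Step 3)} The potential.

Let $\Phi(t)=A(t)+Z\big((1-t)c(t)\big)$. By \eqref{eq:band}, $\Phi$ does not increase at a changeover. Between changeovers it grows at rate at most $c(t)$. In particular,
\begin{equation}\label{eq:first}
\Phi(\tau_1)\le Z(\Delta)+f(0)\tau_1.
\end{equation}

Fix $j$, and put $h=1-\tau_j$, $s=hc(\tau_j)$ and $y=hx_j$. Then $y\ge\xi(s)$. Indeed, if the policy changed over at $\tau_j$, then $y=s$. Otherwise \eqref{eq:band} failed at the record time $\tau_j$.

Suppose $j<n$. Let $t'$ be the policy's first changeover in $(\tau_j,\tau_{j+1}]$, or $\tau_{j+1}$ if there is none. With $\theta=(1-t')/h$, inequality \eqref{eq:wait} gives
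\[
\Phi(t')-\Phi(\tau_j)\le(1-\theta)s+Z(\theta s)-Z(s)\le r+rx_j(t'-\tau_j).
\]
Any rate adopted after $\tau_j$ is adopted at a record time, so it is at most $x_j$. Hence $\Phi$ grows at rate at most $x_j$ on $[t',\tau_{j+1}]$, and
\begin{equation}\label{eq:middle}
\Phi(\tau_{j+1})-\Phi(\tau_j)\le r+rx_j(\tau_{j+1}-\tau_j).
\end{equation}
For $j=n$, inequalities \eqref{eq:project} and \eqref{eq:last} give
\begin{equation}\label{eq:final}
K(f,P_r)-\Phi(\tau_n)\le s-Z(s)\le rx_n(1-\tau_n).
\end{equation}
Adding \eqref{eq:first}, \eqref{eq:middle} and \eqref{eq:final} yields $K(f,P_r)\le Z(\Delta)-r+rK(f,S)$. \qed

\section{Proof of Proposition \ref{pro:lower}}\label{app:lower}

We prove the following claim by induction on $\lceil s\rceil$.

\medskip\noindent\emph{Claim.} Let $0<t<1$, and let $f$ be a step function on $[0,t)$. Suppose $P$ holds a rate of at least $c\in[0,\Delta]$ just before $t$. Put $h=1-t$ and $s=hc$. For every $\nu>0$ we can extend $f$ to a step function on $[0,1)$, and choose a nonempty set of offline changeovers in $[t,1)$, so that the costs incurred in $[t,1)$ satisfy
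\[
K_{\rm on}-rK_{\rm off}\ge Z(s)-r-\nu .
\]
This holds whatever rate the offline player holds before $t$.

\medskip
Let $x=\xi(s)/h$. Choose $0<\eta<\min\{h,1/\Delta\}$ so small that
\[
r\Delta\eta\le\nu/4,\qquad Z\big((h-\eta)x\big)\ge Z(hx)-\nu/4 .
\]
Set $f=x$ on $[t,t+\eta)$.

Suppose first that $s\le1$, so that $x=0$. Set $f=\Delta$ afterwards and let the offline player change at $t$. Then $K_{\rm off}=1$. The policy either pays a fee or holds a rate of at least $c$ throughout. In both cases $K_{\rm on}\ge s=Z(s)$.

Now let $s>1$. There are two cases.

\medskip\noindent{\bf (Case 1)} $P$ changes over in $[t,t+\eta)$.

It has paid at least $1$ and holds $x$. The offline player does nothing on this interval and pays at most $\Delta\eta$. Since $(h-\eta)x\le s-1$, we may apply the claim at $t+\eta$ with error $\nu/2$. This gives
\[
K_{\rm on}-rK_{\rm off}\ge1+Z(\xi(s))-r-\nu=Z(s)-r-\nu.
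\]

\medskip\noindent{\bf (Case 2)} $P$ does not change over in $[t,t+\eta)$.

The offline player changes at $t$, and we set $f=\Delta$ from $t+\eta$ on. While this lasts, $P$ holds a rate of at least $c$.

If the first term attains the maximum in $H(s,\xi(s))$, we continue to the end. Then $K_{\rm on}-rK_{\rm off}\ge s-r(1+\xi(s))=Z(s)-r$.

Otherwise the maximum is attained at some $\sigma\in(0,s-1]$, since $\sigma=0$ gives less than the first term. We continue until $t'=1-\sigma/c$, noting that $t'-t\ge1/\Delta>\eta$. Then we apply the claim at $t'$, where the exposure is $\sigma$. The total is at least
\[
\Big(1-\frac\sigma s\Big)\big(s-r\xi(s)\big)-r+Z(\sigma)-r-\nu=Z(s)-r-\nu .
\]

This proves the claim. For the proposition, set $f=\Delta$ on a short interval $[0,t)$, apply the claim with $c=\Delta$, and use the continuity of $Z$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

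If $S$ is empty, then $K(f,P_r)\le f(0)=K(f,S)$. The input $f\equiv0$ shows that $J\ge0$. With Propositions~\ref{pro:upper} and~\ref{pro:lower}, this gives $J=\max\{0,Z_r(\Delta)-r\}$, attained by $P_r$. Criterion \eqref{eq:main} now follows from \eqref{eq:reduce}, and $P_r$ is $r$-competitive whenever it holds.

Let $r'>r$. A nonempty schedule has $K(f,S)\ge1$, so Proposition~\ref{pro:upper} implies
\[
K(f,P_r)-r'K(f,S)\le Z_r(\Delta)-r'.
\]
Applying Proposition~\ref{pro:lower} to the policy $P_r$ with multiplier $r'$, we get $Z_{r'}(\Delta)\le Z_r(\Delta)$.

Thus $Z_r(\Delta)-r-(r-1)m$ is continuous and strictly decreasing in $r$. If $\Delta\le1$, it is nonpositive at $r=1$. If $\Delta>1$, it is positive at $r=1$ and nonpositive at $r=\Delta$, so it has exactly one root. \qed

\section{Proof of Theorem \ref{thm:tight} and Corollary \ref{cor:tight}}\label{app:tight}

Fix $r$, and write $\varphi=\varphi_r$ and $Z^0=\varphi^{-1}$. The function $Z^0$ is concave, satisfies $Z^0(s)\le s$, and equals $s$ on $[0,1]$. Call $s>0$ \emph{good} if
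\[
\frac{Z^0(\sigma)-r}{\sigma}\le\frac{Z^0(s)}s\qquad\text{for all } 0<\sigma\le s.
\]
By concavity, every positive number below a good number is good. Every $s\le1$ is good.

\medskip\noindent{\bf (Step 1)} $Z(s)\ge Z^0(s)$, with equality exactly when $s$ is good.

We use induction on $\lceil s\rceil$. Let $s>1$, $w=Z^0(s)$ and $y=\varphi(w-1)$. The identity $\varphi(w)=w+r\varphi(w-1)$ gives
\[
1+Z^0(y)=w=s-ry,\qquad y\le s-1.
\]
Hence $1+Z(y)\ge w$ and $H(s,y)\ge w$. Proposition~\ref{pro:Z}(b) gives $Z(s)\ge w$.

If $s$ is good, then $Z=Z^0$ on $[0,s-1]$, and $Z^0(\sigma)+(1-\sigma/s)w-r\le w$ there. So $H(s,y)=w=1+Z(y)$, and $Z(s)=w$.

If $s$ is not good, some $\sigma\le s$ satisfies $Z^0(\sigma)+(1-\sigma/s)w-r>w$. Then $(1-\sigma/s)w>r$. Since $w\le s$, this forces $\sigma<s-1$. Therefore $H(s,y)>w$. If $Z(s)$ equaled $w$, then $1+Z(\xi(s))\le1+Z(y)$, so $\xi(s)\le y$. We would get $Z(s)\ge H(s,y)>w$, a contradiction.

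\medskip\noindent{\bf (Step 2)} The criterion.

Take $r=r_0$, so that $Z^0(\Delta)=z$. By Step 1 and Theorem~\ref{thm:main}, $\rho\ge r$, with equality exactly when $\Delta$ is good. This means that $(w-r)\Delta\le z\varphi(w)$ for all $w\in[0,z]$. Both sides are affine in $w$ between consecutive integers. The inequality holds for $w\le r$ and for $w=z$. It is therefore equivalent to \eqref{eq:tight}.

\medskip\noindent{\bf (Step 3)} The corollary.

If $m=0$, then $z=r$ and \eqref{eq:tight} is vacuous. Let $m>0$. By \eqref{eq:r0}, $r=r_0\to\infty$ as $M\to\infty$. Once $(r-1)m\ge5$ and $r^2>m+1$, the integer $j=\lfloor r\rfloor+2$ satisfies $r+1<j\le z-3$. Then
\[
(j-r)\Delta\ge\varphi(z)\ge r^3\varphi(j)>z\varphi(j),
\]
so \eqref{eq:tight} fails. \qed

\section{Proof of Theorem \ref{thm:small}}\label{app:small}

Define $G$ on $[0,\infty)$ parametrically by
\[
X=\frac{u^2}{1+u},\qquad G(X)=\frac u{1+u}+\ln(1+u),\qquad u\ge0.
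\]
Then $G'(X)=1/u$ and $XG'(1+G')=1$. So $G$ is increasing and strictly concave, and $G(X)/X$ decreases from $\infty$ to $0$.

Write $r=1+\eps$. For $\beta>0$ let $g(s)=g_\beta(s)=(\beta/\eps)\,G(\eps^2s/\beta)$. It satisfies
\begin{equation}\label{eq:ode}
s\,g'(s)\,\big(\eps+g'(s)\big)=\beta .
\end{equation}
Since $g'$ decreases, $q(s)=sg'(s)$ increases, with $q(0+)=0$. In particular,
\begin{equation}\label{eq:slope}
g'(\sigma)\le g'(s)/\theta\qquad\text{for } \sigma\ge\theta s,\quad 0<\theta\le1.
\end{equation}

Let $J_R$ be the value of Problem~\ref{pr:mult} over randomized policies. Fix $X>0$ and put $\Delta=X/\eps^2$. Steps 1--4 show that, as $\eps\downarrow0$,
\begin{equation}\label{eq:limits}
\eps J(1+\eps,\Delta)\to G(X),\qquad \eps J_R(1+\eps,\Delta)\to\tfrac12G(2X).
\end{equation}

In the lower bounds we also fix $\theta\in(0,1)$ and $X_0\in(0,X)$, and put $s_0=X_0/\eps^2$. For $\beta=r$ and for $\beta=1/2$, we have $g'(s)\to0$ and $q(s)\to\infty$ uniformly over $s\ge s_0$.

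\medskip\noindent{\bf (Step 1)} Deterministic upper bound.

Take $\beta=r$. We show that $Z\le g$ by induction on $\lceil s\rceil$. By \eqref{eq:ode}, $g'(1)=1$, so $g(s)\ge s$ on $[0,1]$.

For $s>1$ we have $g'(s)<1$. Put $y=s(1-g'(s))/r$. Then
\begin{equation}\label{eq:y}
s-ry=q(s),\qquad s-y=1/g'(s)>1.
\end{equation}
Concavity gives $1+g(y)\le g(s)$, $q(s)\le g(s)$, and $g(\sigma)+(s-\sigma)g'(s)\le g(s)$ for $\sigma\le s$. So both $1+Z(y)$ and $H(s,y)$ are at most $g(s)$. Proposition~\ref{pro:Z}(b) completes the induction.

\medskip\noindent{\bf (Step 2)} Deterministic lower bound.

Keep $\beta=r$ and let $Y=\theta^2(g-g(s_0))$. We show that $Z\ge Y$ for small $\eps$. This is trivial on $[0,s_0]$.

For $s>s_0$ take $y$ as in \eqref{eq:y}. If $\eps$ is small, then $\theta s\le y\le s-1$ and $(1-\theta)^2q(s)\ge r$. By \eqref{eq:slope},
\[
Y(s)-Y(y)\le\theta,\qquad Y(s)-Y(\theta s)\le\theta(1-\theta)q(s).
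\]
By induction, $1+Z(y)\ge Y(s)$ and
\[
H(s,y)\ge Y(\theta s)+(1-\theta)q(s)-r\ge Y(s).
\]
Hence $Z(s)\ge Y(s)$. Letting $\eps\downarrow0$, and then $X_0\downarrow0$ and $\theta\uparrow1$, gives the first limit in \eqref{eq:limits}.

\medskip\noindent{\bf (Step 3)} Randomized upper bound.

Fix $\beta\in(1/2,1]$. Put $x(t)=\inf_{[0,t]}f$. For $\inf f<v<f(0)$, let $T(v)$ be the first time at which $f\le v$, and put
\[
h_v=1-T(v),\qquad n(v)=\frac{q(h_vv)}v,\qquad \Lambda(v)=\int_v^{f(0)}n(v')\,dv'.
\]
The policy draws $U$ uniformly from $(0,1)$. It changes over at $T(v)$ whenever $\Lambda(v)\in U+\{0,1,2,\dots\}$, and does so only once if several such times coincide. This rule is online, because $\Lambda(v)$ is known at time $T(v)$. The expected number of changeovers is at most $\int n(v)\,dv$.

We first bound the fees. Integrate the nonnegative function $q'(hv)$ over the rectangle $0<h<1$, $0<v<f(0)$. The total is $g(f(0))$. The regions $\{v>\inf f,\ h<h_v\}$ and $\{v<x(1-h)\}$ are disjoint. Integrating over them separately gives
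\begin{equation}\label{eq:fees}
\int n(v)\,dv+\int_0^1\frac{q\big((1-t)x(t)\big)}{1-t}\,dt\le g(\Delta).
\end{equation}

Next we bound the flow cost. Fix $t$, and write $h=1-t$ and $x=x(t)$. Let $c$ be the rate held at $t$. Let $\zeta$ be the fractional part of $\Lambda(x)-U$, which is uniform on $(0,1)$. By construction, $\int_x^cn(v)\,dv\le\zeta$ almost surely. For $v>x$ we have $h_v\ge h$, so $n(v)\ge hg'(hv)$. Therefore
\[
g(hc)\le g(hx)+\zeta.
\]
Let $w=(g^{-1})'$, an increasing function. By \eqref{eq:ode}, $g^{-1}=\beta w^2/(1+\eps w)$. Differentiating gives
\[
w'=\frac{(1+\eps w)^2}{\beta(2+\eps w)}\le\frac{1+\eps w}\beta .
\]
For small $\eps$ it follows that $w(a+1)\le2\beta w(a)+4$ for all $a\ge0$. With $a=g(hx)$ we obtain
\[
h\,(\E c-x)\le\tfrac12w(a+1)\le\beta w(a)+2=\eps hx+q(hx)+2 .
\]
Since also $c\le\Delta$, we have $\E c\le rx+q(hx)/h+\min\{2/h,\Delta\}$.

Integrate this over $t$ and add \eqref{eq:fees}. Every schedule satisfies $K(f,S)\ge\int_0^1x(t)\,dt$, so
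\[
J_R\le g(\Delta)+2+2\ln\Delta .
\]
Letting $\eps\downarrow0$ and then $\beta\downarrow1/2$ gives $\limsup\eps J_R\le\frac12G(2X)$.

\medskip\noindent{\bf (Step 4)} Randomized lower bound.

Take $\beta=1/2$ and $Y=\theta^3(g-g(s_0))$. Fix an integer $N$ with $(1+1/G'(2X))/N\le1-\theta$. For $s\in[s_0,\Delta]$ put
\[
\delta=1/g'(s)=2s(\eps+g'(s)).
\]
The choice of $N$ gives $1-1/N\ge\theta$ and
\begin{equation}\label{eq:N}
(1-1/N)\,\delta/2-\eps s\ge\theta q(s).
\end{equation}
For small $\eps$ we also have, uniformly in $s$,
\[
1\le N\delta\le(1-\theta)s,\qquad \theta(1-\theta)^2q(s)\ge r+N.
\]

We prove the claim of Appendix~\ref{app:lower} for a randomized policy, with $\E K_{\rm on}$ in place of $K_{\rm on}$ and $Y$ in place of $Z$. The hypothesis is now that the policy holds a rate of at least $c$ almost surely. The input will depend on the law of the policy but not on its coins.

If $s\le s_0$, then $Y(s)\le0$. It suffices to offer the rate $0$ and let the offline player take it.

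Let $s>s_0$. Offer the rates $y_i/h$ in turn, where
\[
y_i=s-i\delta/N,\qquad i=1,\dots,N^2,
\]
each for a time $\eta$. We suppress errors that tend to zero with $\eta$. They are uniform over the alternatives below, so $\eta$ can be fixed first, as in Appendix~\ref{app:lower}.

Let $k$ be the number of these offers that are accepted. Let $y_i+\gamma_i$ be $h$ times the rate held after offer $i$. The refused offers form $k+1$ runs, possibly empty, of total length $N^2-k$. At the $\ell$th offer of a run, $\gamma_i\ge\ell\delta/N$. For integers $\ell$ we have $\ell(\ell+1)/2\ge N\ell-N(N-1)/2$. Hence
\begin{equation}\label{eq:runs}
\sum_i\gamma_i\ge\frac\delta N\Big[N(N^2-k)-(k+1)\frac{N(N-1)}2\Big].
\end{equation}

Suppose $\E k\ge N-1$. We make all the offers and apply the induction hypothesis at exposure $s-N\delta$. This suffices, because \eqref{eq:slope} gives
\[
Y(s)-Y(s-N\delta)\le\theta^2N\le N-1.
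\]

Suppose instead that $\E k<N-1$. By \eqref{eq:runs}, some $i$ has $\E\gamma_i\ge(1-1/N)\delta/2$. We stop the descent after offer $i$, which the offline player takes. We then offer $\Delta$ until the remaining time is $\theta h$. By \eqref{eq:N}, this period contributes at least
\[
(1-\theta)(\E\gamma_i-\eps y_i)-r\ge\theta(1-\theta)q(s)-r
\]
to $\E K_{\rm on}-rK_{\rm off}$. The policy still holds a rate of at least $y_i/h$, so the induction hypothesis applies at exposure $\theta y_i$. By \eqref{eq:slope},
\[
Y(s)-Y(\theta y_i)\le\theta^2(1-\theta)q(s)+N\le\theta(1-\theta)q(s)-r.
\]
This completes the induction.

Thus $J_R\ge Y(\Delta)-r$. Letting $\eps\downarrow0$, and then $X_0\downarrow0$ and $\theta\uparrow1$, gives the second limit in \eqref{eq:limits}.

\medskip\noindent{\bf (Step 5)} The ratios.

Fix $\gamma>0$ and put $\eps=\gamma/\sqrt m$. Then $\Delta=(\kappa-1)\gamma^2/\eps^2$ and $(r-1)m=\gamma^2/\eps$. Let $\beta=1$ for deterministic policies and $\beta=1/2$ for randomized ones. By \eqref{eq:reduce} and \eqref{eq:limits}, the ratio $1+\eps$ is achievable for large $m$ if
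\[
\beta\,G\big((\kappa-1)\gamma^2/\beta\big)<\gamma^2,
\]
and it is not achievable if the reverse strict inequality holds.

Since $G(X)/X$ is strictly decreasing, the critical value is $\gamma^2=\beta G(X_*)$, where $X_*$ is the unique positive solution of $X_*=(\kappa-1)G(X_*)$. In the parametrization of $G$, this is the stated equation for $u$, and $G(X_*)=\Gamma^2$. This proves the first two limits.

Finally, a Riemann sum gives
\[
\eps^2\varphi_{1+\eps}(r+\eps m)\to\int_0^{\gamma^2}e^t(\gamma^2-t)\,dt=e^{\gamma^2}-1-\gamma^2 .
\]
We compare this with $\eps^2\Delta=(\kappa-1)\gamma^2$ in \eqref{eq:r0}. Since $(e^{a}-1)/a$ increases strictly from $1$ to $\infty$, the critical value is $\gamma=\Gamma_0$. \qed

\begin{thebibliography}{99}

\bibitem[Azar et al.(1999)]{Azar}
Azar, Y., Y. Bartal, E. Feuerstein, A. Fiat, S. Leonardi and A. Ros\'en (1999). On capital investment. \emph{Algorithmica} 25, 22--36.

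\bibitem[Damaschke(2003)]{Dam}
Damaschke, P. (2003). Nearly optimal strategies for special cases of on-line capital investment. \emph{Theoretical Computer Science} 302, 35--44.

\bibitem[Dinkelbach(1967)]{Dink}
Dinkelbach, W. (1967). On nonlinear fractional programming. \emph{Management Science} 13, 492--498.

\bibitem[El-Yaniv(1998)]{E98}
El-Yaniv, R. (1998). Competitive solutions for online financial problems. \emph{ACM Computing Surveys} 30, 28--69.

\bibitem[El-Yaniv et al.(2001)]{EFKT}
El-Yaniv, R., A. Fiat, R. M. Karp and G. Turpin (2001). Optimal search and one-way trading online algorithms. \emph{Algorithmica} 30, 101--139.

\bibitem[El-Yaniv and Karp(1997)]{EK}
El-Yaniv, R. and R. M. Karp (1997). Nearly optimal competitive online replacement policies. \emph{Mathematics of Operations Research} 22, 814--839.

\bibitem[Kao et al.(1996)]{KRT}
Kao, M.-Y., J. H. Reif and S. R. Tate (1996). Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem. \emph{Information and Computation} 131, 63--79.

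\bibitem[Sheshinski and Weiss(1977)]{SW}
Sheshinski, E. and Y. Weiss (1977). Inflation and costs of price adjustment. \emph{Review of Economic Studies} 44, 287--303.

\bibitem[Sleator and Tarjan(1985)]{ST}
Sleator, D. D. and R. E. Tarjan (1985). Amortized efficiency of list update and paging rules. \emph{Communications of the ACM} 28, 202--208.

\bibitem[Xu et al.(2005)]{XXY}
Xu, Y., C. Xin and F. Yi (2005). New results on online replacement problem. In \emph{Internet and Network Economics}. Springer.

\end{thebibliography}

\end{document}
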